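# Social Learning under Platform Influence on Arbitrary Networks: A One-Friend Threshold for Persistent Disagreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that shows each user content matching her views can keep a society from agreeing. We determine how strong it must be to sustain disagreement on every network. We work in the model of Candogan, Immorlica, Light and Anunrojwong, whose equilibria were previously analyzed for a few agents, complete graphs and dense block models. Every symmetric network has a stable persistent disagreement equilibrium as soon as the platform outweighs the strongest single social tie, and this threshold is exact. Once the platform outweighs a sufficiently large constant number of ties, every network has exponentially many such equilibria. Some of them divide every community almost exactly in half, and a random division of society becomes stable after a small fraction of agents change sides. The constants do not depend on the size, degrees or structure of the network. For any number of media outlets, we show that every mixed equilibrium with a small margin is an average of stable equilibria. These abundance and averaging results extend to normalized directed networks at the cost of a logarithmic factor. The main tool is a discrepancy bound of optimal order for the Green's function of an arbitrary weighted graph.

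## 1 Introduction

People form opinions by listening to their friends, and increasingly by reading what a platform selects for them. The two influences pull in different directions. Repeated averaging among friends leads a connected society to consensus (Abelson, 1964; DeGroot, 1974), while platforms tend to supply content that agrees with what a user already thinks (Levy, 2021). A basic question is which influence prevails, and whether a sufficiently well-connected society is safe from lasting division.

Candogan, Immorlica, Light and Anunrojwong (2022), henceforth CILA, introduced a model for this question. Each agent moves toward her neighbors' opinions and, with strength $b$, toward the media outlet closest to her own opinion. CILA solve the two-agent system and show that it approximates a dense two-block network whose blocks start on opposite sides. Disagreement in their analysis runs along community lines that are given in advance. What happens on a general network remained open.

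We show that no symmetric network is safe, even from a very weak platform. Let $w$ be the largest weight that any agent places on any one neighbor. If $b>w$, a stable persistent disagreement equilibrium exists. If $b\le w$, there are arbitrarily large networks without one (Theorem 1). Thus the platform should be compared with one friend, even when every agent has thousands of friends.

Our main result describes what happens above this threshold. When $b/w$ exceeds an absolute constant, stable disagreement can divide any prescribed communities almost exactly in half. Moreover, a random division of the $n$ agents can be made stable by moving $O(\sqrt{w/b}\,n)$ of them (Theorem 2). In the worst case over symmetric networks, the number of stable divisions is therefore two when $b\le w$, and $2^{(1-o(1))n}$ when $b/w$ and $n$ are large.

We then allow any configuration of media outlets, one of the directions that CILA leave open. We relax the equilibrium conditions by letting agents mix between outlets, and show that every relaxed solution with a small margin is an average of stable equilibria (Theorem 3). Theorems 2 and 3 also hold for normalized directed networks when $b/w$ exceeds a constant times $\ln n$.

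Both theorems rest on a balancing result (Theorem 4). An agent is affected by the content shown to everyone else, through paths of all lengths. We show that content can be assigned so that these indirect effects nearly cancel for all agents at once.

These results concern which outcomes are stable. Reaching disagreement from independent random opinions can require a stronger platform, as Section 4 explains.

### 1.1 Related Work

Besides CILA, the closest paper is AlMahmoud and Mallmann-Trenn (2024). They study general recommendation functions for two agents, complete graphs and two-block models. Other work relates slow agreement or polarization to homophily and biased assimilation (Golub and Jackson, 2012; Dandekar et al., 2013), or to cohesive groups (Morris, 2000; Munif et al., 2026). We assume no such structure.

The model is also a bistable reaction–diffusion equation on a graph. Such equations have many stable states when the coupling is weak (Keener, 1987; Stehlík, 2017). On general graphs, that theory compares the reaction with the maximum degree. Here it corresponds to a platform that outweighs all of an agent's friends together.

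The proof of Theorem 1 adapts the exchange argument of Stiebitz (1996), which Ban (2017) extended to weighted graphs. We add the observation that the equilibrium response matrix has exactly the slack this argument needs, and a bound on the sizes of the two camps.

Theorem 4 uses the Komlós bound, recently proved by Guo, Fang and Lu (2026) and simplified by Karingula and Lovett (2026). It also uses the theorem of Banaszczyk (1998). Applied directly to a network with total neighbor weight $d$, the Komlós bound requires $b$ of order $\sqrt{wd}$. We reach order $w$ through a new factorization of the Green's function. Factorization is a familiar route to discrepancy bounds (Matoušek et al., 2020). We also use the rounding argument of Lovász et al. (1986) and the entropy method of Spencer (1985). Maly and Veselovska (2026) study a related quantization problem for bandlimited signals on graphs.

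## 2 Opinion Dynamics

There is a set $V$ of $n\ge2$ agents. The influence matrix $A=(a_{ij})$ is nonnegative and nonzero, with zero diagonal, and $L$ is its Laplacian. Opinions evolve according to

$$\dot x_i=\sum_j a_{ij}(x_j-x_i)+b\,(s(x_i)-x_i).$$

Here $b>0$, and the Lipschitz function $s:\mathbb R\to[-1,1]$ gives the content shown at each opinion. Except in Section 3.3 there are two outlets, and $s(x)=\mathrm{sgn}_\epsilon(x)=\max\{-1,\min\{1,x/\epsilon\}\}$ for a small $\epsilon>0$. Put

$$w=\max_{i,j}a_{ij},\qquad \kappa=\frac wb,\qquad d_i=\sum_j a_{ij},\qquad D_i=b+d_i .$$

If the content vector is held at $c\in[-1,1]^n$, opinions converge to $x^c=b(L+bI)^{-1}c$. Define the *social pressure* by $h(c)=Ax^c/b$. It is linear in $c$, and

$$x_i^c=\frac{b}{D_i}\bigl(c_i+h_i(c)\bigr).\tag{1}$$

We call $c$ *stable* if, for every $i$, $s$ equals $c_i$ on a neighborhood of $x_i^c$. Near $x^c$ the dynamics are then $\dot x=-(L+bI)(x-x^c)$, so $x^c$ is a locally exponentially stable equilibrium.

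A *split* is a vector $\sigma\in\{-1,1\}^n$, which divides the agents into two camps. We call it a *stable split* if $\sigma_ix_i^\sigma>0$ for all $i$, that is, if it is stable for all sufficiently small $\epsilon$. The two constant splits give consensus. Every other stable split gives *persistent disagreement*.

### 2.1 Remarks on the Assumptions

**Networks.** CILA use symmetric influence matrices in their convergence theorem and matrices with equal row sums in their block models. We treat both classes, with no assumption of randomness, density or connectivity.

**Small $\epsilon$.** As in CILA, $\epsilon$ is chosen after the other parameters. Theorem 2 needs it to be below a constant times $\min_i b/D_i$. Some such restriction is necessary. On the complete graph with weights $w$, every equilibrium satisfies $(b+nw)x_i-b\,s(x_i)=w\sum_jx_j$. If $\epsilon>b/(b+nw)$, the left side is strictly increasing in $x_i$, so all agents agree.

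## 3 Theoretical Analysis

We first find the exact threshold for disagreement. We then describe the stable equilibria above it and state the balancing theorem behind that description. The proofs are in Appendix A.

### 3.1 The One-Friend Threshold

Let $\bar d$ be the average of the $d_i$.

**Theorem 1.**

*(i) If $A$ is symmetric and $b>w$, there is a stable split in which each camp has at least*
$$r=\max\Bigl\{1,\Bigl\lfloor \frac{bn}{4(b+\bar d)}\Bigr\rfloor\Bigr\}$$
*agents.*

*(ii) Let $n$ be odd and $a_{ij}=w$ for all $i\ne j$. If $b\le w$, then for all sufficiently small $\epsilon$ the only Lyapunov stable equilibria are $\mathbf 1$ and $-\mathbf 1$.*

The condition $b>w$ ensures that an agent's own content affects her limiting opinion more than twice as much as any other agent's content does. A camp whose members would hold their position without their own content can therefore survive the loss of any one member. The proof uses this slack to find two disjoint self-sustaining camps.

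### 3.2 The Abundance of Persistent Disagreement

Let $C\ge1$ be a sufficiently large absolute constant. We make no attempt to optimize it.

**Definition 1.**

- $(A,b)$ satisfies *condition S* if $A$ is symmetric and $\delta:=C\sqrt\kappa<1$.
- $(A,b)$ satisfies *condition N* if all row sums of $A$ are equal and $\delta:=C\sqrt{\kappa\ln(2n)}<1$.

Condition N allows directed networks. It covers CILA's normalization $a_{ij}=a/|N(i)|$, where $N(i)$ is the set of neighbors of $i$, on any graph whose minimum degree exceeds $C^2(a/b)\ln(2n)$.

For $\eta<1$, let $\mathcal E_\eta$ be the set of splits with $\|h(\sigma)\|_\infty\le\eta$. By (1), each of them is a stable split, and

$$(1-\eta)\frac b{b+d_i}\le\sigma_ix_i^\sigma\le(1+\eta)\frac b{b+d_i}\qquad\text{for every }i.\tag{2}$$

**Theorem 2.** *Assume condition S or condition N.*

*(i) For every partition of the agents into groups, some $\sigma\in\mathcal E_\delta$ satisfies $|\sum_{i\in W}\sigma_i|\le\delta/\sqrt\kappa$ for every group $W$. Under condition S this bound is the constant $C$.*

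*(ii) Let $\delta\le\eta<1$. The expected Hamming distance from a uniformly random split to $\mathcal E_\eta$ is at most $\delta n/\eta$.*

*(iii) If $\delta\le1/8$, there are at least $2^{(1-H_2(4\delta))n-1}$ stable splits, where $H_2$ is the binary entropy function.*

In CILA's block model, the disagreement equilibrium has opinions $\pm b/(b+2a\beta)$, where $\beta$ is the share of ties between the blocks. Without homophily, $\beta=1/2$ and this value is $\pm b/(b+a)$. By (2), essentially the same degree of disagreement is available on every network covered by the theorem.

**Takeaways**

- In a symmetric network, adding ties of weight less than $b$ cannot eliminate persistent disagreement once $b>w$. It shrinks the opinion gap in (2), but the camps remain.
- Lasting divisions need not follow community lines. When $b/w$ is large, most divisions are close to stable ones.

### 3.3 Many Media Outlets

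Now let $s$ be arbitrary. The intervals on which it is constant correspond to outlets. For $m\in[-1,1]^n$ and $\eta\ge0$, put

$$\Gamma_i^\eta(m)=\Bigl\{c\in[-1,1]:\ s\Bigl(\frac b{D_i}\bigl(c+h_i(m)+u\bigr)\Bigr)=c\ \text{ whenever }|u|\le\eta\Bigr\}.$$

These are the outlets that keep agent $i$ in their audience at all social pressures within $\eta$ of $h_i(m)$. We call $m$ a *mixed equilibrium with margin $\eta$* if each $m_i$ lies in the convex hull of $\Gamma_i^\eta(m)$. By (1), the content vector of every equilibrium is a mixed equilibrium with margin zero. The next theorem is a converse up to the margin $\delta$.

**Theorem 3.** *Assume condition S or condition N, and let $m$ be a mixed equilibrium with margin $\delta$. There is a random content vector $c$ with $\mathbb E c=m$, every realization of which is stable and satisfies $\|h(c)-h(m)\|_\infty\le\delta/2$.*

For example, consider CILA's outlets $-1,0,1$ with moderation parameter $\theta\in(0,1)$. For small $\epsilon$, the vector $\theta\mathbf 1$ is a mixed equilibrium with any margin below $\min\{\theta,1-\theta\}$. If $\delta$ is below this value, the network sustains a division between the centrist and right outlets, with expected shares $1-\theta$ and $\theta$.

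### 3.4 Balancing Social Pressure

Write $\lambda\circ\sigma$ for the coordinatewise product.

**Theorem 4.** *Assume condition S or condition N. For every $\lambda\in[0,1]^n$ and every partition of the agents into groups, there is a split $\sigma$ with*
$$\|h(\lambda\circ\sigma)\|_\infty\le\delta/4\qquad\text{and}\qquad \Bigl|\sum_{i\in W}\sigma_i\Bigr|\le\delta/\sqrt\kappa\quad\text{for every group }W.$$

In particular, under condition S the matrix $A(L+bI)^{-1}$ has hereditary discrepancy $O(\sqrt{w/b})$. Its rows and columns can nevertheless have arbitrarily large Euclidean norm, as they do on the complete graph.

The idea of the proof is that social pressure counts the paths of a killed random walk. We rank the agents and cut each path at its highest-ranked agent, which factors the matrix. The first pieces end at records of the walk. Two independent walks share few records, so this factor has short columns and the Komlós bound applies. The second pieces must not amplify the resulting error. We arrange this by ranking first by degree and then by how long the walk survives, and by weighting the records appropriately.

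Neither rate in Theorem 4 can be improved.

**Proposition 1.** *There are symmetric networks with arbitrarily small $\kappa$ on which every split has $\|h(\sigma)\|_\infty\ge\frac14\sqrt\kappa$. There are networks with equal row sums and arbitrarily small $\kappa$ on which every split has $\|h(\sigma)\|_\infty\ge\frac14\sqrt{\kappa\ln(2n)}$.*

## 4 Extensions: The Role of Initial Opinions

In CILA's two-agent system, disagreement arises from opposite initial opinions that are small or balanced. The following elementary result gives a network version of this principle.

**Proposition 2.** *Suppose that all row sums of $A$ equal $a$.*

*(i) Let $x(0)$ have nonzero coordinates with signs $\sigma$. Suppose that $\|Ax(0)\|_\infty/b+2\|h(\sigma)\|_\infty<1$. Then, for all sufficiently small $\epsilon$, no agent changes sides and $x(t)\to x^\sigma$.*

*(ii) If the initial opinions are independent, symmetric about zero and take values in $[-1,1]\setminus\{0\}$, this condition holds with probability at least $1-4n\,e^{-b^2/(18aw)}$.*

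*(iii) Consider the complete graph with equal weights and $a=1$, with independent initial opinions uniform on $[-1,1]$. If $\epsilon<1$ and $b=o(\sqrt{aw}/\ln n)$, the probability of consensus tends to one.*

Up to logarithmic factors, normalized networks thus have two worst-case scales. Disagreement is always possible above $b\approx w$. It is always the typical outcome of independent unbiased opinions above $b\approx\sqrt{aw}$.

## 5 Conclusions

A personalizing platform that outweighs one friend sustains disagreement on every symmetric network. One that outweighs a constant number of friends sustains exponentially many divisions, which can cut across any given communities.

Two questions remain. We do not know whether the factor $\ln n$ is needed for the mere existence of disagreement in directed networks, since Proposition 1 concerns uniform balancing only. It would also be useful to know which networks reach disagreement from random opinions between the two scales of Section 4.

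## Appendix A. Proofs in Sections 3 and 4

### A.1 A Killed Random Walk

Let $D=\mathrm{diag}(D_i)$, $Q=D^{-1}A$ and $M=\sum_{r\ge1}Q^r$. Since $h(c)=A(D-A)^{-1}c$, we have

$$h(c)=M^\top c\ \text{ if $A$ is symmetric},\qquad h(c)=Mc\ \text{ if its row sums are equal}.$$

Consider the walk $X_0,X_1,\dots$ that moves from $i$ to $j$ with probability $Q_{ij}$ and is killed at $i$ with probability $b/D_i$. The *weight* of a path is the product of the entries of $Q$ along it. Give each visit to $i$ the *duration* $1/D_i$. The walk is killed exactly once, so its expected total duration is $1/b$ from every starting point.

Since $Q_{ij}\le w/D_i$, we obtain the following *target bound*. If before each step we name one target agent as a function of the past, the expected number of steps that land on the current target is at most $w/b=\kappa$. In particular, $M_{ij}\le\kappa$ for all $i,j$.

### A.2 Proof of Theorem 1

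**Part (i).** The matrix $R=b(L+bI)^{-1}=b(I-Q)^{-1}D^{-1}$ is symmetric and stochastic, and $R_{ii}\ge b/D_i$. At each step, the chance of moving to $i$ is at most $\kappa$ times the chance of being killed. So a walk from $j\ne i$ visits $i$ with probability at most $\kappa/(1+\kappa)<1/2$. Hence

$$R_{ij}=R_{ji}=\mathbb P_j(\text{visit }i)\,R_{ii}<R_{ii}/2.\tag{3}$$

For $i\in S\subseteq V$, put
$$g_S(i)=\sum_{j\in S\setminus\{i\}}R_{ij}-\sum_{j\notin S}R_{ij},$$
which is nondecreasing in $S$. Call $S$ *firm* if $g_S(i)\ge0$ for all $i\in S$, and *viable* if $g_S(i)>-R_{ii}$ for all $i\in S$. A split is stable exactly when both camps are viable. By (3), deleting at most one agent from a firm set leaves a viable set.

Let $\mathrm{cut}(S)=\sum_{i\in S,j\notin S}R_{ij}$. Moving $i$ out of $S$ changes the cut by $g_S(i)$.

It suffices to find two disjoint viable sets of size at least $r$. Indeed, minimize the cut over the splits that put these sets in opposite camps. Their members satisfy the viability inequality by monotonicity, and all other agents satisfy it by minimality.

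Call a set *heavy* if it contains a firm set of size at least $r+1$. The set $V$ is heavy because $n\ge2r$. Take a minimal heavy set $S_0$ and an agent $v\in S_0$. If $(V\setminus S_0)\cup\{v\}$ is heavy, delete $v$ from the two firm sets and we are done.

Otherwise there is a partition $(S,S')$ with neither part heavy. Choose one with the smallest cut. If $S$ is not firm, moving some $u\in S$ lowers the cut, so $S'\cup\{u\}$ must be heavy. Then $S'$ contains a viable set of size at least $r$. The same holds with the parts exchanged, so we are done if neither part is firm. If both are firm, each has at most $r$ agents and hence exactly $r$, and we are again done.

It remains to treat the case in which $S$ is firm and $S'$ is not. Then $|S|\le r$, and $|S|\ge r$ by the preceding paragraph. Thus $|S|=r$ and $\mathrm{cut}(S)\le r$. Repeatedly remove from $S'$ an agent who violates the viability inequality, until the remainder is viable. Removing $i$ lowers the cut by at least $b/D_i$, so the removed set $Y$ satisfies
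$$\sum_{i\in Y}b/D_i\le\mathrm{cut}(S).$$
If $r=1$, firmness gives $\mathrm{cut}(S)=0$, and $Y$ is empty. If $r>1$, Cauchy–Schwarz gives $|Y|^2\le n(b+\bar d)r/b\le n^2/4$, and at least $n/2-r\ge r$ agents remain. In both cases $S$ and the remainder are the required sets.

**Part (ii).** An equilibrium with $|x_i|\ge\epsilon$ for all $i$ comes from a stable split. On this network,
$$(b+nw)x_i^\sigma=b\sigma_i+w\sum_j\sigma_j.$$
Since $n$ is odd, a minority agent has $(b+nw)\sigma_ix_i^\sigma\le b-w\le0$. So only the constant splits are stable.

Now let $x^*$ be an equilibrium with $|x_i^*|<\epsilon$, where $\epsilon<b/D_i$, and raise its $i$th coordinate slightly. The system is cooperative, so $u=x-x^*$ stays nonnegative. While $x_i<\epsilon$, we have $\dot u_i\ge(b/\epsilon-D_i)u_i$. Hence $x^*$ is unstable. ∎

### A.3 Proof of Theorem 4

We use two known results. In both, $v_1,\dots,v_n\in\mathbb R^d$ have Euclidean norm at most one.

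- **Komlós bound** (Guo et al., 2026; Karingula and Lovett, 2026). Some signs give $\|\sum_j\sigma_jv_j\|_\infty\le36$. Appendix B recalls the proof.
- **Banaszczyk's theorem** (1998). If $\mathcal K\subseteq\mathbb R^d$ is closed and convex, with standard Gaussian measure greater than $1/2$, some signs give $\sum_j\sigma_jv_j\in5\mathcal K$.

We also need two factorizations, proved in Appendix A.4.

**Lemma 1.** *Let $A$ be symmetric and $\kappa\le1$. Then $M^\top=UB$, where every row of $U$ has $\ell_1$ norm at most $12$ and every column of $B$ has Euclidean norm at most $C_1\sqrt\kappa$. Here $C_1$ is an absolute constant.*

**Lemma 2.** *Let $\kappa\ln(2n)\le1$. Then $M=PF$, where every row of $P$ has Euclidean norm at most $\sqrt{2\kappa}$ and every column of $F$ has Euclidean norm at most $\sqrt6$.*

Let $\chi_j$ be the unit vector that indicates the group of agent $j$. Under condition S, apply the Komlós bound to the vectors $(\lambda_jB_{\cdot j},\sqrt\kappa\,\chi_j)$, whose norms are at most $(C_1+1)\sqrt\kappa$. The resulting split has
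$$\|h(\lambda\circ\sigma)\|_\infty\le12\cdot36(C_1+1)\sqrt\kappa,$$
and its group sums are at most $36(C_1+1)$ in absolute value.

Under condition N, use the vectors $(\lambda_jF_{\cdot j},\chi_j)$, whose norms are at most $\sqrt7$. Put $\rho=3\sqrt{\ln(2n)}$ and
$$\mathcal K=\{(y,y'):\|Py\|_\infty\le\sqrt{2\kappa}\,\rho,\ \|y'\|_\infty\le\rho\}.$$
Its Gaussian measure is at least $1-4ne^{-\rho^2/2}>1/2$. So some signed sum lies in $5\sqrt7\,\mathcal K$. In both cases the theorem follows for large enough $C$. ∎

### A.4 Proofs of the Supporting Lemmas

Throughout this subsection $\kappa\le1$. We begin with the estimate on shared records.

**Lemma 3.** *Fix any function $\ell:V\to\mathbb Z$, called the level. Call $k$ an entry of the walk if, for some $r\ge1$, $X_r=k$ and $\ell(X_u)<\ell(k)$ for all $1\le u<r$. Let $J_{jk}$ be the probability of this event when $X_0=j$. Then $\sum_kJ_{jk}^2\le2\kappa$.*

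**Proof.** The sum is the expected number of common entries of two independent walks $X,X'$ from $j$. For a common entry $k$, let $\alpha$ and $\alpha'$ be the highest levels that the two walks visit, from step 1 on, before reaching $k$. Use $-\infty$ when there is no such visit. By symmetry it suffices to bound by $\kappa$ the expected number of common entries with $\alpha'\le\alpha$.

In that case $k$ is the first agent of $X'_1,X'_2,\dots$ whose level exceeds $\alpha$. Given $X'$, this specifies at most one target before each step of $X$, as a function of the past of $X$. The target bound applies. ∎

For $Z\subseteq V$, let $G^Z(i,j)$ be the expected number of visits to $j$ that the walk from $i$ makes before entering $Z$. Step 0 is included, and $G^Z(i,j)=0$ if $i\in Z$. Note that $G^Z(j,j)\le1+\kappa\le2$. The expected duration before entering $Z$ is
$$T^Z(i)=\sum_jG^Z(i,j)/D_j.$$

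Given a ranking of the agents, let $Z(z)$ be the set of agents ranked above $z$. Call $z$ a *record* if the walk visits it before entering $Z(z)$, step 0 included. Let $\psi_z(i)$ be the probability of this event from $i$, and put
$$P_{kz}=\sum_uQ_{ku}\psi_z(u),\qquad F_{zj}=G^{Z(z)}(z,j).$$
The strong Markov property gives

$$G^{Z(z)}(i,j)-G^{Z(z)\cup\{z\}}(i,j)=\psi_z(i)F_{zj}.\tag{4}$$

For Lemma 1 we use the levels $\ell(i)=\lfloor\log_2D_i\rfloor$. Write $V_l$ for the agents at level $l$ and $V_{>l}$ for those at higher levels. Higher levels rank above lower ones. Within $V_l$, rank from the top down as follows: if $Z$ is the set already ranked, the next agent maximizes $T^Z$ over $V_l\setminus Z$. Put $T_z=T^{Z(z)}(z)$. Within a level, a higher-ranked agent has a weakly larger value of $T_z$.

**Lemma 4.** *For this ranking there are weights $\omega_z>0$ such that, for every level $l$ and every $i\in V$,*
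$$\sum_{z\in V_l}\psi_z(i)\,\omega_z\le1\qquad\text{and}\qquad\sum_{z\in V_l}\psi_z(i)\frac{T_z}{\omega_z^2}\le C_0\,T^{V_{>l}}(i),$$
*where $C_0$ is an absolute constant.*

**Proof.** Fix $l$. All sums over $z$ are over $V_l$. Dividing (4) by $D_j$ and summing over $j$ gives
$$T^{Z(z)}(i)-T^{Z(z)\cup\{z\}}(i)=\psi_z(i)T_z.$$
Telescoping over the whole level yields

$$\sum_z\psi_z(i)T_z\le T^{V_{>l}}(i).\tag{5}$$

Next let $i\in V_l$ and $\Lambda\ge T_i$. Let $z_0$ be the highest-ranked agent of $V_l$ with $T_{z_0}\le\Lambda$. Telescoping downward from $z_0$ and using the greedy choice of $z_0$, we get
$$\sum_{z:\,T_z\le\Lambda}\psi_z(i)T_z\le T^{Z(z_0)}(i)\le T_{z_0}\le\Lambda.$$
Since $\psi_z(i)>0$ implies $T_z\ge T_i$, it follows that

$$f(i):=\sum_z\frac{\psi_z(i)}{T_z}=\int_{T_i}^\infty\frac2{\Lambda^3}\sum_{z:\,T_z\le\Lambda}\psi_z(i)T_z\;d\Lambda\le\frac2{T_i}.\tag{6}$$

The successive records in $V_l$ form a killed Markov chain. Its kernel $K_{zz'}$ is the probability that the walk from $z$ first enters $Z(z)$ at $z'\in V_l$. Let $\nu_i$ be the subprobability law of the first record in $V_l$ for the walk from $i$. Then

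$$\psi_z(i)=\sum_{r\ge0}(\nu_iK^r)_z.\tag{7}$$

Regard $T$ as the function $z\mapsto T_z$ on $V_l$. By (7), $f=\sum_{r\ge0}K^r(1/T)$, and by (6), $1/T\le f\le2/T$. Hence $Kf=f-1/T\le f/2$, which gives $K^r(1/T)\le2^{1-r}/T$. By Cauchy–Schwarz, $(K^r\mathbf 1)^2\le K^rT\cdot K^r(1/T)$. Therefore, pointwise on $V_l$,
$$T\cdot K^r\mathbf 1\le2^{(1-r)/2}\sqrt{T\cdot K^rT}\le2^{-r/2}(T+K^rT).$$
Equation (7) also shows that $\sum_z\psi_z(i)(K^rT)_z\le\sum_z\psi_z(i)T_z$. Together with (5), this gives, for every $i\in V$,

$$\sum_z\psi_z(i)\,T_z\,(K^r\mathbf 1)_z\le2^{1-r/2}\,T^{V_{>l}}(i).\tag{8}$$

Let $\phi(r)=1/((r+1)(r+2))$, so that $\sum_{r\ge0}\phi(r)=1$. Define $\omega_z=\mathbb E_z\phi(N)$, where $N$ is the number of further records in $V_l$ for the walk from $z$. By the strong Markov property, $\sum_z\psi_z(i)\omega_z$ is the expected sum, over the records in $V_l$, of $\phi$ evaluated at the number of later records in $V_l$. These numbers are distinct, so the sum is at most one.

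Finally, Jensen's inequality gives
$$\omega_z^{-2}\le\mathbb E_z\phi(N)^{-2}\le\sum_{r\ge0}\phi(r)^{-2}(K^r\mathbf 1)_z.$$
The second claim now follows from (8), with $C_0=\sum_{r\ge0}\phi(r)^{-2}2^{1-r/2}$. ∎

**Proof of Lemma 1.** Let $E_{ki}$ be the total weight of the paths from $k$ to $i$ in which every agent after the first has level below $\ell(k)$. The path of length zero is included. We claim that

$$M_{ji}=\sum_kJ_{jk}E_{ki}+\sum_z\Bigl(\sum_{k\in V_{\ell(z)}}J_{jk}P_{kz}\Bigr)F_{zi}.\tag{9}$$

Take a path $j=X_0,X_1,\dots,X_r=i$ with $r\ge1$. Cut it at the first agent $k$ that attains the highest level among $X_1,\dots,X_r$. If the path never returns to that level, it contributes to the first term. Otherwise let $z$ be the highest-ranked agent visited after the cut, and cut again at the first such visit to $z$. Then the path contributes to the second term. This decomposition is a bijection, which proves (9).

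Give $B$ one row for each $k$ and one for each $z$, with entries in column $j$ equal to
$$J_{jk}\qquad\text{and}\qquad\omega_z^{-1}\sum_{k\in V_{\ell(z)}}J_{jk}P_{kz}.$$
Let the matching entries in row $i$ of $U$ be $E_{ki}$ and $\omega_zF_{zi}$. By (9), $M^\top=UB$.

*Rows of $U$.* Since $A$ is symmetric, the weight of a path from $k$ to $i$ is $D_i/D_k$ times the weight of its reversal. Thus $E_{ki}$ is $D_i/D_k$ times the probability that $k$ is the first agent of level at least $\ell(k)$ on the walk from $i$. These probabilities sum to at most one over each level. Similarly,
$$F_{zi}=\frac{D_i}{D_z}G^{Z(z)}(i,z)\le\frac{2D_i}{D_z}\psi_z(i).$$
Levels below $\ell(i)$ contribute nothing. By Lemma 4, row $i$ of $U$ has sum at most
$$\sum_{l\ge\ell(i)}\frac{D_i}{2^l}(1+2)\le12.$$

*Columns of $B$.* By Lemma 3, the rows indexed by $k$ contribute at most $2\kappa$ to the squared norm of column $j$. A walk has at most one entry in each level, so $\sum_{k\in V_l}J_{jk}\le1$. By Cauchy–Schwarz, the other rows contribute at most

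$$\sum_kJ_{jk}\sum_{z\in V_{\ell(k)}}\frac{P_{kz}^2}{\omega_z^2}.\tag{10}$$

Let $k$ and $z$ lie in the same level $l$. Reversing the paths counted by $P_{kz}$ gives
$$P_{kz}\le\frac{D_z}{D_k}\sum_uG^{Z(z)}(z,u)\,Q_{uk}\le2wT_z.$$
By Lemma 4, the inner sum in (10) is therefore at most
$$2w\sum_uQ_{ku}\sum_{z\in V_l}\psi_z(u)\frac{T_z}{\omega_z^2}\le2C_0w\sum_uQ_{ku}T^{V_{>l}}(u)\le2C_0w\,T^{V_{>l}}(k).$$
Now $T^{V_{>\ell(k)}}(k)$ is the expected duration from an entry at $k$ until the next entry or the killing of the walk. These stretches of the walk are disjoint, so
$$\sum_kJ_{jk}\,T^{V_{>\ell(k)}}(k)\le1/b.$$
Hence (10) is at most $2C_0\kappa$, and we may take $C_1=\sqrt{2+2C_0}$. ∎

**Proof of Lemma 2.** We use a different ranking. Put $I^Z(j)=\sum_iG^Z(i,j)$. For $j\notin Z$ we have $1\le I^Z(j)\le1+n\kappa\le2n$. Rank from the top down, each time choosing an unranked agent that maximizes $I^Z$, where $Z$ is the set already ranked.

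Cut each path at its first visit, from step 1 on, to the highest-ranked agent among $X_1,X_2,\dots$. This gives $M=PF$. Lemma 3, with the rank as the level, bounds the rows of $P$.

Summing (4) over $i$ gives
$$I^{Z(z)}(j)-I^{Z(z)\cup\{z\}}(j)=F_{zj}\sum_i\psi_z(i).$$
The case $j=z$ shows that $\sum_i\psi_z(i)\ge I^{Z(z)}(z)/2$. If $z$ is ranked above $j$, the greedy choice gives $I^{Z(z)}(z)\ge I^{Z(z)}(j)$, so
$$F_{zj}\le2\Bigl(1-\frac{I^{Z(z)\cup\{z\}}(j)}{I^{Z(z)}(j)}\Bigr)\le2\ln\frac{I^{Z(z)}(j)}{I^{Z(z)\cup\{z\}}(j)}.$$
These entries sum to at most $2\ln(2n)$, and each is at most $M_{zj}\le\kappa$. Also $F_{jj}\le2$, and $F_{zj}=0$ if $z$ is ranked below $j$. Thus $\sum_zF_{zj}^2\le4+2\kappa\ln(2n)\le6$. ∎

### A.5 Proofs of Theorems 2 and 3

The next lemma applies the rounding argument of Lovász et al. (1986).

**Lemma 5.** *Assume condition S or condition N, and let $-1\le\alpha_i\le m_i\le\beta_i\le1$ for all $i$. There is a random vector $c$ with $c_i\in\{\alpha_i,\beta_i\}$ and $\mathbb Ec=m$, such that $\|h(c)-h(m)\|_\infty\le\delta/2$ always.*

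**Proof.** Write $m_i=\alpha_i+u_i(\beta_i-\alpha_i)$ with $u_i\in[0,1]$. Suppose first that all $u_i$ are multiples of $2^{-k}$, with $k\ge1$. Put $\lambda_i=(\beta_i-\alpha_i)/2$ when $u_i$ is an odd multiple, and $\lambda_i=0$ otherwise. Take $\sigma$ from Theorem 4 and multiply it by a fair random sign. Add $2^{-k}\sigma_i$ to each odd multiple $u_i$.

This step preserves the mean, makes all $u_i$ multiples of $2^{1-k}$, and changes $h$ by at most $2^{1-k}\delta/4$ in each coordinate. Repeating it down to $k=1$ gives total error at most $\delta/2$. The general case follows by taking a limit of distributions on the finite set $\prod_i\{\alpha_i,\beta_i\}$. ∎

**Proof of Theorem 3.** Choose $\alpha_i,\beta_i\in\Gamma_i^\delta(m)$ with $\alpha_i\le m_i\le\beta_i$, and apply Lemma 5. By (1),
$$x_i^c=\frac b{D_i}\bigl(c_i+h_i(m)+u\bigr)\quad\text{with }|u|\le\delta/2.$$
Since $c_i\in\Gamma_i^\delta(m)$, the function $s$ equals $c_i$ near $x_i^c$. ∎

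**Proof of Theorem 2.** Part (i) is Theorem 4 with $\lambda=\mathbf 1$. For part (ii), let $\tau$ be a uniformly random split.

*Condition N.* Put $\rho=\|Q\tau\|_\infty$. The rows of $Q$ have squared norm at most $\kappa$, so the subgaussian maximal inequality gives $\mathbb E\rho\le\sqrt{2\kappa\ln(2n)}$. The vector $m=(\tau-Q\tau)/(1+\rho)$ lies in $[-1,1]^n$ and has $h(m)=Q\tau/(1+\rho)$.

If $\rho\le\eta/2$, Lemma 5 rounds $m$ to a random member of $\mathcal E_\eta$. It differs from $\tau$ at $i$ with probability $(1-\tau_im_i)/2\le\rho$, so $\mathrm{dist}(\tau,\mathcal E_\eta)\le\rho n$. If $\rho>\eta/2$, the distance is at most $n$. In both cases it is at most $2\rho n/\eta$, and taking expectations proves the claim.

*Condition S.* Take $B$ from Lemma 1 and put $y=12B\tau/\eta$. Let $v_r=\mathbb Ey_r^2$, and let $Y_r$ be the integer nearest to $y_r$, with a fixed rule for ties. Then $|Y_r|\le2|y_r|$ and $\mathbb Ey_r^4\le3v_r^2$. Since $Y_r$ is an integer, $\mathbb E|Y_r|\le\min\{4v_r,48v_r^2\}$.

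For $\theta>0$, comparison with the distribution proportional to $e^{-\theta|k|}$ on $\mathbb Z$ bounds the entropy of $Y_r$, in nats, by
$$\theta\,\mathbb E|Y_r|+\ln\sum_{k\in\mathbb Z}e^{-\theta|k|}\le\theta\,\mathbb E|Y_r|+2/\theta.$$
With $\theta=\max\{1,1/v_r\}$, this is at most $50v_r$. Coordinates with $v_r=0$ have entropy zero. So the vector $Y$ has entropy at most $H=7200\,C_1^2\kappa n/\eta^2$.

Consequently $Y$ is constant on some set $\mathcal A$ of splits with probability at least $e^{-H}$. Let $\mu=\mathbb E\,\mathrm{dist}(\tau,\mathcal A)$. The bounded differences inequality gives $\mathbb P(\mathcal A)\le e^{-2\mu^2/n}$, so $\mu\le60C_1\sqrt\kappa\,n/\eta$.

Choose $\tau',\tau''\in\mathcal A$ nearest to $\tau$ and to $-\tau$, and put $u=(\tau'-\tau'')/2\in\{-1,0,1\}^n$. Then $\|Bu\|_\infty\le\eta/24$, so $\|h(u)\|_\infty\le\eta/2$. In expectation, $u$ differs from $\tau$ in at most $2\mu$ coordinates. Fill in the zero coordinates of $u$ by Theorem 4, with $\lambda$ their indicator. This gives a member of $\mathcal E_\eta$ and creates no further differences from $\tau$. Since $2\mu\le\delta n/\eta$ for large $C$, part (ii) follows.

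For part (iii), take $\eta=1/2$. By Markov's inequality, at least $2^{n-1}$ splits lie within distance $4\delta n$ of $\mathcal E_{1/2}$. A Hamming ball of that radius has at most $2^{H_2(4\delta)n}$ points. ∎

### A.6 Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Take the incidence graph of a projective plane of order $q$, with unit weights and $b=q+1$. Then $\kappa=1/(q+1)$, and the eigenvalues of $A$ are $\pm(q+1)$ and $\pm\sqrt q$. All eigenvalues of the symmetric matrix $M$ therefore have absolute value at least $\sqrt q/(3(q+1))\ge\sqrt\kappa/4$. The first claim follows from $\|M\sigma\|_\infty\ge\|M\sigma\|_2/\sqrt n$.

For the second claim, take a core of $2k+1$ agents who give one another weight $1/(2k)$. For each $k$-subset of the core, add an agent who gives weight $1/k$ to its members. Let $b=1$. Then $\kappa=1/k$ and $n\le2^{2k+1}$, so $\kappa\ln(2n)\le3$.

For any split, the complete graph formula in Appendix A.2 shows that every agent in the core's majority has $\sigma_ix_i^\sigma\ge1/2$. Some added agent listens only to this majority. Her social pressure has absolute value at least $1/2>\sqrt3/4$. ∎

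**Proof of Proposition 2.** (i) Let $\gamma<1$ be the left side of the assumed inequality, and put
$$y(t)=x^\sigma+e^{-(L+bI)t}(x(0)-x^\sigma).$$
The matrix $A$ commutes with $L=aI-A$, and $e^{-Lt}$ is stochastic. Hence $\|Ay(t)\|_\infty\le\gamma b$, and
$$\sigma_i\dot y_i\ge-(a+b)\sigma_iy_i+(1-\gamma)b.$$
So $\sigma_iy_i(t)\ge\min\{|x_i(0)|,(1-\gamma)b/(a+b)\}$ for all $t$. When $\epsilon$ is below all these bounds, $y$ is the opinion trajectory.

(ii) The rows of $A/b$ and of $M$ have nonnegative entries at most $\kappa$ and sum to $a/b$. Their squared norms are thus at most $aw/b^2$. Apply Hoeffding's inequality at level $1/3$ to the $2n$ coordinates of $Ax(0)/b$ and $M\sigma$.

(iii) Opinions stay in $[-1,1]$. Their average $\bar x$ satisfies $|\dot{\bar x}|\le2b$, and $|x_i(t)-\bar x(t)|\le2e^{-t}+2b$. At $t=\ln n$, all opinions are therefore within $o(n^{-1/2})$ of $\bar x(0)$. By the central limit theorem, they have the same sign with probability tending to one. Comparison with $\dot z=b(\mathrm{sgn}_\epsilon(z)-z)$ then gives convergence to $\mathbf 1$ or $-\mathbf 1$. ∎

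## Appendix B. The Komlós Bound

For the reader's convenience we recall the argument of Karingula and Lovett (2026). Nothing in this appendix is new.

For a finitely supported distribution $p$ on $\mathbb R^d$, put $\Delta(p,u)=\frac12\sum_x|p(x)-p(x-u)|$. We claim that if $\Delta(p,6v_j)\le1/3$ for all $j$, then some signs place $\mathrm{mean}(p)+\sum_j\sigma_jv_j$ in the convex hull of the support of $p$.

Induct on $n$, in all dimensions at once. The case $n=0$ is clear. Put $v=3v_n$ and define a distribution on $\mathbb R^d\times\{0,1\}$ by
$$p'(x,0)=\tfrac12\max\{p(x+v),p(x-v)\},\qquad p'(x,1)=\tfrac12\min\{p(x+v),p(x-v)\}.$$
Its mean is $(\mathrm{mean}(p),\beta)$, where $\beta=(1-\Delta(p,2v))/2\ge1/3$. Sorting two numbers does not increase $\ell_1$ distance, so $\Delta(p',(u,0))\le\Delta(p,u)$. By induction, some $y=\mathrm{mean}(p)+\sum_{j<n}\sigma_jv_j$ makes $(y,\beta)$ a convex combination of points in the support of $p'$.

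Move each point $(x,0)$ in this combination to one of $x\pm v$ in the support of $p$. This shifts $y$ by $\theta v$ with $|\theta|\le2/3$. The points $(x,1)$ have total weight $\beta$ and can be divided freely between $x+v$ and $x-v$. Thus $y+tv$ lies in the required hull for every $t\in[\theta-\beta,\theta+\beta]$. This interval contains $1/3$ or $-1/3$, which proves the claim.

By approximation, assume that all $v_j$ lie in $q^{-1}\mathbb Z^d$ for some positive integer $q$. Let $\varphi$ be the function on $q^{-1}\mathbb Z$ proportional to $\max\{36-|t|,0\}$, with $\sum\varphi^2=1$. Direct summation gives $\|\varphi-\varphi(\cdot-1/q)\|_2\le\sqrt3/(36q)$. Put $\Phi(x)=\prod_i\varphi(x_i)$ and $p=\Phi^2$. For a grid vector $u$, Cauchy–Schwarz and the product structure give
$$\Delta(p,u)^2\le\|\Phi-\Phi(\cdot-u)\|_2^2\le\sum_i\|\varphi-\varphi(\cdot-u_i)\|_2^2\le\frac{3\|u\|_2^2}{36^2}.$$
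Hence $\Delta(p,6v_j)\le1/3$ when $\|v_j\|_2\le1$. Since $p$ has mean zero and support in $[-36,36]^d$, the bound follows. ∎
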